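\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\Op}{\operatorname{Op}}

\title{Uniform Bohr--Sommerfeld rule in deformed space\\ with minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bohr--Sommerfeld rule is proved for smooth potential wells in deformed space
with minimal length. Its error tends to zero as the quantum number grows,
uniformly in Planck's constant and in the deformation parameter. It therefore
covers the very large quantum numbers at which the usual rule fails. The
constant $1/2$ is supplemented by a phase of reflection from the edge of the
momentum interval. For strong deformation this phase is given by an explicit
integral, which involves the potential outside the classically allowed region.
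For $[X,P]=i\hbar(1+\beta P^2)$ and a polynomial well of degree $N\ge4$, the
constant tends to $1/2+N/4$ at high energies. For the harmonic oscillator the
new rule is exact.
\end{abstract}

\noindent Keywords: minimal length, WKB approximation, Bohr--Sommerfeld rule,
Maslov index.

\noindent PACS numbers: 03.65.Sq, 02.40.Gh.

\section{Introduction}

A minimal length, as suggested by string theory and quantum gravity
\cite{Gross,Maggiore}, can be built into quantum mechanics by deforming the
Heisenberg algebra. The standard choice is
\begin{equation}\label{kmm}
[X,P]=i\hbar(1+\beta P^2),
\end{equation}
for which the uncertainty of the coordinate is never below
$\Delta X=\hbar\sqrt\beta$ \cite{KMM}. Exact solutions are rare for such
algebras, so spectra are often computed semiclassically.

For $[X,P]=i\hbar f(P)$ and a smooth well, Fityo, Vakarchuk and Tkachuk
\cite{FVT} obtained the rule
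\begin{equation}\label{old}
A\equiv\oint p\,dx=2\pi\hbar\left(n+\tfrac12\right),\qquad dp=dP/f(P).
\end{equation}
For the algebra (\ref{kmm}) they estimated its range of validity as
\begin{equation}\label{window}
a\gg\lambda\gg\Delta X^2/a,
\end{equation}
where $a$ is the size of the orbit and $\lambda$ the wavelength. The second
inequality can fail for very large $n$.

Later work kept the constant $1/2$ for smooth wells. Tao, Wang and Yang
\cite{Tao} derived a connection formula for the equation expanded in $\beta$,
and found that their matching fails at steep turning points. More general
deformations were treated in \cite{FVT2,Lv}. The rigorous semiclassical theory
\cite{HR,CdV,VuNgoc} gives all orders in $\hbar$, but for a fixed smooth
Hamiltonian and bounded energies. It is not uniform in $\beta$ and does not
describe $n\to\infty$ at fixed $\hbar$ and $\beta$. To our knowledge, no
quantization rule for a general well has been established outside the window
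(\ref{window}).

Here we remove the second inequality in (\ref{window}). We prove that
\begin{equation}\label{new}
\frac{A}{2\pi\hbar}=n+\frac12+\Theta+o(1),\qquad n\to\infty,
\end{equation}
\emph{uniformly in $\hbar>0$ and $\beta\ge0$} (Theorem \ref{main}). The phase
$\Theta$ comes from a scattering problem on a half-line. It depends only on the
shape of the well, the growth exponent of $f$ and one dimensionless coupling,
which for (\ref{kmm}) is essentially $a\lambda/\Delta X^2$. It vanishes when
this coupling is infinite, which proves (\ref{old}) throughout the window.
At zero coupling it is an explicit integral (Theorem \ref{strong}), equal to at
least $1/4$ for every convex well.

Several ingredients are known. Non-integer Maslov indices for second-order
equations were studied by Friedrich and Trost \cite{FT}. If the kinetic energy
is dropped altogether, our Hamiltonian becomes a truncated Wiener--Hopf
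operator. Boundary phases of the type found in Theorem \ref{strong} are known
for classes of such operators \cite{Kw1,Kw2,KKM,Zhang} and for Toeplitz
matrices \cite{DIK}, and we borrow the factorization that produces them. Those
works contain no term like our kinetic energy, which is singular at the edge.
What is new is the rule (\ref{new}), which includes this term at every strength
and joins the two regimes.

Section 2 derives the rule and discusses its limits. Section 3 applies it to
harmonic and anharmonic oscillators and gives a case in which $\Theta$ is
explicit for every coupling. Section 4 lists what remains open.

\section{WKB approximation}

\subsection{Schr\"odinger equation}

We consider
\[
H=P^2+U(X),\qquad [X,P]=i\hbar F(\sqrt\beta P).
\]
The function $F$ is smooth, even and positive, with $F(0)=1$. Writing
$\langle z\rangle=\sqrt{1+z^2}$, we assume that for some $\sigma>1$ and
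$F_\infty>0$
\[
F(z)\sim F_\infty z^\sigma\quad(z\to+\infty),\qquad
|F^{(k)}(z)|\le C_k\langle z\rangle^{\sigma-k}.
\]
A \emph{well} is a smooth function $U$ with $U(0)=0$, $xU'(x)>0$ for $x\ne0$,
$U(\pm\infty)=\infty$ and
\begin{equation}\label{sym}
|U^{(k)}(x)|\le C_k\langle x\rangle^{-k}m(x),\qquad m=1+U .
\end{equation}
It need not be even, convex or analytic. A \emph{family} $\K$ is a set of wells
with common constants $C_k$ that is compact in $C^\infty_{\rm loc}$. An example
is $\{U/E:E'\le E\le E''\}$ with $E'>0$. We enlarge $\K$ by the wells
$(1-\tau)U+\tau x^2$, $0\le\tau\le1$, so that it is connected and contains
$x^2$. By compactness and monotonicity, $U(x)\to\infty$ uniformly on $\K$.

In the variable $t=-p/\hbar$ we have $X=D=-i\,d/dt$ and $P^2=V(t)$, where
\[
V(\pm t_v)=v,\qquad
t_v=\frac1\hbar\int_0^{\sqrt v}\frac{dP}{F(\sqrt\beta P)} .
\]
For fixed $v,v'>0$ the ratio $t_v/t_{v'}$ is bounded, uniformly in $\hbar$ and
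$\beta$. The variable $t$ ranges over $(-L,L)$, where
$L=t_\infty={\rm const}/(\hbar\sqrt\beta)$. Near the edge
\begin{equation}\label{g}
V(-L+s)=g s^{-\mu}(1+o(1))\quad (s/L\to0),
\end{equation}
where
\[
\mu=\frac2{\sigma-1},\qquad
g=\left[F_\infty(\sigma-1)\hbar\beta^{\sigma/2}\right]^{-\mu}.
\]
For $\beta=0$ we have $L=g=\infty$. For the algebra (\ref{kmm}), $\mu=2$ and
$g=(\hbar\beta)^{-2}$.

A state $u(t)$ is extended by zero outside $(-L,L)$. Its Fourier transform
$\hat u(x)=\int e^{-ixt}u\,dt$ is the quasi-coordinate wave function, on which
$U(X)$ acts by multiplication. We define $H$ by the energy form
\[
\frac1{2\pi}\int U|\hat u|^2dx+\int V|u|^2dt
\]
on all states for which it is finite. This is the projected potential of
\cite{Sailer,Samar}. Shrinking the support by a dilation, cutting off and
mollifying shows that $C_c^\infty(-L,L)$ is dense in the form domain, so $H$ is
the Friedrichs extension. Its spectrum $E_0\le E_1\le\dots$ is discrete.

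The substitution $(U,\hbar,\beta)\to(U/E,\hbar/\sqrt E,\beta E)$ divides $H$
and $g$ by $E$ and preserves $A/\hbar$. We may therefore put $E_n=1$ and study
\begin{equation}\label{eq}
(U(D)+V-1)u=0\quad\text{in }(-L,L).
\end{equation}
Let $x_-(v)<0<x_+(v)$ be the roots of $U=1-v$ for $0\le v<1$. Put $x_\pm(v)=0$
for $v\ge1$, and write $x_\pm=x_\pm(0)$. The WKB phases are
\[
\phi_\pm(t)=\int_{-L}^t x_\pm(V(t'))\,dt',\qquad
\phi_+(0)-\phi_-(0)=\frac A{2\hbar}.
\]
The map $u(t)\to\overline{u(-t)}$ commutes with $H$, so we take eigenfunctions
with real $\hat u$. Then $|u|$ is even.

Unless stated otherwise, constants $C$ depend only on $\K$ and $F$. Put
$\|u\|_m^2=\frac1{2\pi}\int m|\hat u|^2dx$. By (\ref{sym}), $m$ is an order
function and $U$ belongs to the symbol class $S(m)$. We use the Weyl calculus
and stationary phase \cite[Chapters 3, 4]{Zworski}, and in particular two
standard facts.
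\begin{itemize}
\item[(i)] If $\zeta$ and all its derivatives are bounded and $h\le1$, then
multiplication by $\zeta(ht)$ is uniformly bounded in $\|\cdot\|_m$, and
$|\langle[U(D),\zeta(ht)]u,u'\rangle|\le C_\zeta h\|u\|_m\|u'\|_m$.
\item[(ii)] If $|r^{(k)}(x)|\le C_k\langle x\rangle^{K-k}$ for all $k$, then
away from the diagonal the kernel of $r(D)$ is smooth and rapidly decreasing,
together with its derivatives.
\end{itemize}

\begin{lemma}\label{levels}
For each $n$, $U\in\K$ and $\beta\ge0$ there is exactly one $\hbar$ with
$E_n=1$, and it is continuous in $(U,\beta)$. For this $\hbar$:

(a) $t_v\to\infty$ as $n\to\infty$, uniformly in $(U,\beta)$, for each $v>0$;

(b) if $n,U$ are fixed and $\beta\to\infty$, then $L$ stays bounded and $g\to0$.

\noindent In particular every value $g\in(0,\infty]$ occurs for each $n$ and $U$.
\end{lemma}

\begin{proof}
The level $E_n$ is upper semicontinuous in $(U,\hbar,\beta)$, by the min--max
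principle with trial functions in $C_c^\infty$. It is also lower
semicontinuous. Indeed, $U\to\infty$ uniformly and $V\ge(\hbar t\min F)^2$, so
normalized states of bounded energy are precompact in $L^2$, and Fatou's lemma
applies. In the variable $p$, only the term $U(i\hbar\,d/dp)$ contains $\hbar$,
so $E_n$ is strictly increasing in $\hbar$.

Let $E_n\le1$, and choose $R$ with $U(\pm R)\ge16$ on $\K$. A unit vector in
the span of the first $n+1$ eigenfunctions has norm at most $1/4$ in each of
the regions $|t|>t_{16}$ and $|x|>R$. The operator
$1_{|D|\le R}1_{|t|\le t_{16}}$ is therefore bounded below by $1/2$ on this
span. Its Hilbert--Schmidt norm gives $2Rt_{16}/\pi\ge(n+1)/4$. This proves
(a), and shows that $E_n>1$ for large $\hbar$.

Conversely, dilation provides an $(n+1)$-dimensional subspace of some
$C_c^\infty(-T,T)$ on which $\langle U(D)u,u\rangle\le\|u\|^2/4$. So $E_n<1$
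whenever $t_{1/2}>T$, in particular for small $\hbar$. This gives the
existence, uniqueness and continuity of $\hbar$. It also gives (b), because
$t_{1/2}\sim L$ as $\beta\to\infty$ and $g={\rm const}\cdot L^\mu/\beta$.
\end{proof}

We shall need a weighted energy estimate. Let $\rho=[1+ih(t-t_*)]^{-1}$, with
any real $t_*$, and let $w=\rho u$. Since $[U(D),t]=-iU'(D)$, equation
(\ref{eq}) becomes
\begin{equation}\label{weq}
(U(D)+V-1)w=-h\rho\,U'(D)w .
\end{equation}
Testing it with $w$ gives
\begin{equation}\label{id}
\langle U(D)w,w\rangle+\int(V-1)|w|^2dt=-h\langle\rho\,U'(D)w,w\rangle .
\end{equation}
The right-hand side is at most $Ch\|w\|_m^2$ in modulus. Hence there is $h_0>0$
such that
\begin{equation}\label{energy}
\|w\|_m^2+\int V|w|^2dt\le4\|w\|^2\qquad(0<h\le h_0).
\end{equation}

\subsection{Wave function away from the edges}

Where $V$ is small, $u$ is a sum of two waves with almost constant amplitudes.
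The next lemma is a nonlocal version of Levinson's asymptotic integration. Its
error does not grow with the length of the interval.

Fix real $\chi_\pm\in C_c^\infty(\{\pm x>0\})$ equal to $1$ wherever $\pm x>0$
and $1/2\le U(x)\le2$ for some $U\in\K$. Define
\[
u_\pm=\chi_\pm(D)u,\qquad u_0=u-u_+-u_-,\qquad
c_\pm(t)=|U'(x_\pm)|^{1/2}e^{-i\phi_\pm(t)}u_\pm(t).
\]
We measure the local size of $u$ by
\[
[u](t)=\left(\int\langle t-t'\rangle^{-4}|u(t')|^2dt'\right)^{1/2}.
\]
Note that $|u_\pm|\le C[u]$ and $[u](t)\le C\langle t-t'\rangle^2[u](t')$.

\begin{lemma}\label{bulk}
Let $u$ solve (\ref{eq}) on an interval or half-line $J$ on which
$0\le V\le\eta\le1/4$ and ${\rm Var}\,V\le2\eta$. Suppose
$B=\sup_J[u]<\infty$. Let $J_d$ be the set of points at distance at least $d$
from the complement of $J$. Then for $d\ge3$ and $t,t'\in J_d$
\begin{equation}\label{tr}
|c_\pm(t)-c_\pm(t')|+\|u_0\|_{L^2(t,t+1)}\le C(\eta+1/d)B .
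\end{equation}
Moreover there is $\eta_0\in(0,1/4]$ such that, if $\eta\le\eta_0$ and
$J=(\tau,\tau')$ is bounded,
\begin{equation}\label{apriori}
B\le C\big([u](\tau)+[u](\tau')\big).
\end{equation}
\end{lemma}

\begin{proof}
Take a cutoff $\zeta$ supported in $J$ and equal to $1$ on $J_1$, with
derivatives bounded independently of $J$. For any constant $v\in[0,1/4]$,
\begin{equation}\label{split}
(U(D)+v-1)u=\zeta(v-V)u+(1-\zeta)(U(D)+v-1)u .
\end{equation}
Introduce
\[
r_\pm(x,v)=\frac{\chi_\pm(x)(x-x_\pm(v))}{U(x)+v-1},\qquad
r_0(x)=\frac{1-\chi_+(x)-\chi_-(x)}{U(x)-1}.
\]
The $r_\pm$ are bounded in $C_c^\infty$, and $r_0$ satisfies (ii) with $K=0$.

Apply one of these operators to the last term of (\ref{split}), and evaluate at
a point $t$ at distance $d(t)\ge2$ from the complement of $J$. By (ii), the
kernel times $1-\zeta$ is a Schwartz function of $t'-t$ whose seminorms are
$O(d(t)^{-2})$. The transpose of $U(D)+v-1$ preserves this property. The result
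is thus at most $Cd(t)^{-2}[u](t)$.

Applying $r_0(D)$ to (\ref{split}) with $v=0$ gives $u_0$ on the left. By
$L^2$-boundedness and (ii), the first term on the right has norm at most
$C\eta B$ in $L^2(t,t+1)$. This proves the bound on $u_0$.

Applying $r_\pm(D,v)$ gives $(D-x_\pm(v))u_\pm$ on the left. Evaluate at $t$
and then put $v=V(t)$. We obtain
\begin{align*}
|c_\pm'(t)|&\le C\int_J\langle t-t'\rangle^{-8}|V(t)-V(t')||u(t')|\,dt'
+\frac{CB}{d(t)^{2}}\\
&\le CB\sum_{k\ge1}k^{-6}\,{\rm Var}_{J\cap[t-k,t+k]}V+\frac{CB}{d(t)^{2}} .
\end{align*}
The integral over $t$ of the $k$th variation is at most $4k\eta$. Integration
over $J_d$ completes the proof of (\ref{tr}).

Let $B_0=[u](\tau)+[u](\tau')$. Within distance $d+1$ of the ends of $J$ we
have $[u]\le Cd^2B_0$. Together with (\ref{tr}) this gives, for all $t\in J$,
\[
\|u\|_{L^2(t,t+1)}\le Cd^2B_0+C(\eta+1/d)B.
\]
Points outside $J$ contribute at most $B_0$ to $[u](t)$. Hence
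$B\le Cd^2B_0+C(\eta+1/d)B$. Choosing $d$ large and $\eta_0$ small gives
(\ref{apriori}).
\end{proof}

In the next two subsections we take a sequence of problems with $E_n=1$ in
which $n\to\infty$, the wells converge in $\K$, and $g$ converges in
$[0,\infty]$. We find the limit of the ratio $c_-(0)/c_+(0)$ at the centre
$t=0$.

\subsection{Matching at a turning point}

Suppose $g\to\infty$. We show that the wave is reflected at $t=-t_1$ with the
usual phase:
\begin{equation}\label{airy}
c_-(0)/c_+(0)\to i .
\end{equation}
The effective Planck constant is $h=\hbar F(\sqrt\beta)$, and $h\to0$. Indeed,
for bounded $\beta$ this follows from Lemma \ref{levels}(a), while for
$\beta\ge1$ the quantity $h$ is comparable to $g^{-1/\mu}$.

Put $y=h(t+t_1)$, so that $D=hD_y$, and write $W(y)=V(t)$ for $t<0$. Then
\[
W(0)=1,\qquad W'=-2\sqrt W\,F(\sqrt{\beta W})/F(\sqrt\beta).
\]
Call $\{v\le W\le v'\}$, with fixed $0<v<v'$, a \emph{zone}. By the assumptions
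on $F$, the following hold uniformly in $\beta$. A zone lies in a bounded range
of $y$ and has length bounded below. On it $|W'|$ is bounded below and all
derivatives of $W$ are bounded.

Normalize $u$ by $\int\langle y\rangle^{-2}|u|^2dy=1$ and fix a small
$\eta\le\eta_0$. In this subsection $L^2$ norms refer to $dy$. Remainders
$O(h^k)$ and $o(1)$ may depend on $\eta$, but $C$ and $O(\eta)$ do not.

\emph{Forbidden region.} Take $\rho=(1+iy)^{-1}$. Let $\zeta(y)$ equal $1$ to
the left of the point where $W=3$ and vanish to the right of the point where
$W=2$. Test (\ref{weq}) with $\zeta^2w$. By (i), (\ref{energy}) and $U\ge0$,
\begin{equation}\label{forb}
\int_{W\ge3}\langle y\rangle^{-2}|u|^2dy=O(h).
\end{equation}

\emph{Turning region.} Off the curve $U(x)+W(y)=1$ the equation is elliptic in
$S(m)$. By (ii), the values of $u$ outside a slightly larger zone contribute
$O(h^\infty)$ to the equation in a given zone. The usual parametrix then shows
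that $u$ is microlocally $O(h^\infty)$ wherever $y$ is in a zone and $|U+W-1|$
is bounded below. This includes large $|x|$.

Over $\Omega=\{x:U(x)<1-\eta/8\}$ the curve is a smooth graph $y=Y(x)$, with
$Y(0)=0$. Now let $\zeta(y)$ equal $1$ on $\{\eta/16\le W\le5\}$, with support
in a larger zone. The graph does not meet the support of $\zeta'$. So $\zeta u$
solves the equation up to $O(h^\infty)$, microlocally for $x\in\Omega$.

For these $x$, and for $y$ in the larger zone, we can write
\[
U(x)+W(y)-1=-q(x,y)^2\,(y-Y(x)),\qquad q(x,Y(x))^2=|W'(Y(x))| ,
\]
with smooth $q>0$. Extend $q$ and $Y$ so that they are bounded with all
derivatives and $q$ is bounded below. In the Weyl calculus the first-order
terms of a symmetric product cancel, so
\[
\Op(q)\,(y-Y(hD_y))\Op(q)=\Op\big(q^2(y-Y)\big)+O(h^2).
\]
Let $\tilde u(x)$ be the unitary $h$-Fourier transform of $\Op(q)\zeta u$.
Since $\Op(q)$ is elliptic, $ih\tilde u'-Y\tilde u=O(h^2)$ in
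$L^2_{\rm loc}(\Omega)$. Therefore
\[
\tilde u=c\,e^{-iS/h}+O(h),\qquad S(x)=\int_0^xY\,dx,
\]
where the constant $c$ is bounded along the sequence.

Take $\theta\in C_c^\infty(\Omega)$ equal to $1$ where $U\le1-\eta/4$.
Multiply by $\theta$, invert the Fourier transform and apply $\Op(1/q)$. The
part removed by $\theta$ is off the curve when $W\ge\eta/3$. Hence
\begin{equation}\label{wkb}
u=c\Psi+O(h)\quad\text{in }L^2(\{\eta/3\le W\le4\}),
\end{equation}
where
\[
\Psi(y)=\frac1{\sqrt{2\pi h}}\int
\frac{\theta(x)\,e^{i(xy-S(x))/h}}{|W'(Y(x))|^{1/2}}\,dx,
\qquad \|\Psi\|_{L^2}\le C_\eta .
\]
On the zone $\{\eta/3\le W\le\eta\}$ the stationary points are $x_\pm(W(y))$.
There $Y'=U'/|W'|$, and the critical values of the phase are $h\phi_\pm$.
Stationary phase gives, pointwise,
\begin{equation}\label{stat}
\Psi=\Psi_++\Psi_-+O(h),\qquad \chi_\pm(D)\Psi=\Psi_\pm+O(h),
\end{equation}
with $\Psi_\pm=|U'(x_\pm(W))|^{-1/2}e^{i\phi_\pm\mp i\pi/4}$.

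\emph{Passage to the centre.} The mean of $[u-c\Psi]^2$ over the zone
$\{\eta/2\le W\le3\eta/4\}$ is $O(h^2)$. This follows from (\ref{wkb}) and
Fubini's theorem, since the normalization bounds the contribution of points
outside $\{\eta/3\le W\le\eta\}$ by $O(h^3)$. So the smaller zone contains a
point $t=\tau$ with $[u-c\Psi](\tau)\to0$. The same limit then holds uniformly
on $[\tau,\tau+1/\eta]$.

By (\ref{stat}), $[u](\tau)\le C|c|+o(1)$. Apply Lemma \ref{bulk} on
$J=(\tau,-\tau)$ with $d=1/\eta$. It gives $B\le C|c|+o(1)$ and, using
(\ref{stat}) at $\tau+d$,
\[
c_\pm(0)=c\left(e^{\mp i\pi/4}+O(\eta)\right)+o(1).
\]
Finally, (\ref{forb}), (\ref{wkb}) and the bound on $B$ show that the half-line
$t<0$ contributes at most $C_\eta|c|^2+o(1)$ to the normalization integral. The
half-line $t>0$ contributes no more, since $|u|$ is even. Thus $c$ stays away
from zero, and $\limsup|c_-(0)/c_+(0)-i|\le C\eta$. As $\eta$ is arbitrarily
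small, (\ref{airy}) follows.

\subsection{Matching at the edge}

Now suppose that the limit $g$ is finite. By Lemma \ref{levels}(a),
$L\to\infty$. In the variable $s=t+L$, relation (\ref{g}) leads to
\begin{equation}\label{edge}
\left(U(D)+gs^{-\mu}-1\right)u=0\quad(s>0),\qquad u=0\quad(s<0).
\end{equation}
We call a solution of (\ref{edge}) an \emph{edge solution} if $[u]$ is bounded
and $u/(1+is)$ has finite energy. Shifting to the right, cutting off and
mollifying shows that $C_c^\infty(0,\infty)$ is dense among functions of finite
energy. Hence (\ref{id}) and (\ref{energy}) hold for edge solutions, with
$\rho=(1+ihs)^{-1}$.

Apply Lemma \ref{bulk} on $(\tau,\infty)$ with $d=\tau\to\infty$. It shows that
$c_\pm(s)$ have limits $c_\pm$, and that
\begin{equation}\label{asym}
u=\sum_\pm c_\pm|U'(x_\pm)|^{-1/2}e^{i\phi_\pm(s)}+o(1),\qquad
\phi_\pm(s)=\int_0^sx_\pm(g s'^{-\mu})\,ds' .
\end{equation}
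The remainder tends to zero in $L^2(s,s+1)$ as $s\to\infty$.

\begin{lemma}\label{unique}
Every edge solution has $|c_+|=|c_-|$, and $c_+=c_-=0$ implies $u=0$.
Consequently an edge solution is unique up to a factor.
\end{lemma}

\begin{proof}
By (\ref{id}), the number $h\langle\rho U'(D)w,w\rangle$ is real. We compute
its limit as $h\to0$. By (\ref{energy}), $h\|w\|_m^2$ is bounded. Since
$|U'|\le Cm/\langle x\rangle$, cutting off $U'$ at $|x|\sim R$ causes an error
$O(1/R)$, uniformly in $h$. With the resulting bounded symbol we may insert
(\ref{asym}), whose remainder contributes $o(h^{-1/2})$ to $w$ in $L^2$. As
$\phi_\pm'\to x_\pm$, the symbol acts on each wave by its value at $x_\pm$, up
to an error of the same order. The cross terms oscillate and vanish in the
limit. We are left with
\[
(|c_+|^2-|c_-|^2)\int_0^\infty\frac{dy}{(1+iy)(1+y^2)} .
\]
The integral has imaginary part $-1/2$, so $|c_+|=|c_-|$.

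Suppose $c_\pm=0$ and put $Q(\tau)=\sup_{s\ge\tau}\|u\|_{L^2(s,s+1)}$. For
$s\ge2\tau$ we have $[u](s)\le CQ(\tau)+O(\tau^{-3/2})$. Estimate (\ref{tr}) on
$(2\tau,\infty)$, with $d=\tau$ and $t'\to\infty$, gives
\[
Q(3\tau)\le o(1)\left(Q(\tau)+\tau^{-3/2}\right),\qquad\tau\to\infty .
\]
Hence $Q(\tau)=O(\tau^{-3/2})$ and $u\in L^2$. Letting $h\to0$ in
(\ref{energy}) shows that $u$ itself has finite energy.

We now use the virial argument of Weidmann \cite{Weidmann}. The function
$u_k(s)=u(ks)$ solves (\ref{edge}) with $U(D/k)$ and $gk^{-\mu}$ in place of
$U(D)$ and $g$. Test each of the two equations with the solution of the other,
subtract, divide by $k-1$ and let $k\to1$. The limit is justified because
$|xU'|\le Cm$ and $u_k\to u$ in the energy norm. The result is
\[
\frac1{2\pi}\int xU'(x)|\hat u|^2dx+\mu g\int s^{-\mu}|u|^2ds=0,
\]
so $u=0$. Finally, any two edge solutions have a nontrivial linear combination
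with $c_+=0$, and this combination must vanish.
\end{proof}

Return to the sequence of eigenfunctions, denoted $u_j$, as functions of $s$.
Normalize them by $\|u_j/(1+ih_0s)\|=1$. Fix $\tau$ with
$g\tau^{-\mu}<\eta_0$. Estimate (\ref{apriori}) on $(\tau,2L-\tau)$ and the
symmetry of $|u_j|$ bound $[u_j]$ on the whole line, uniformly in $j$. Together
with (\ref{energy}), this makes $u_j/(1+ih_0s)$ precompact in $L^2$.

Along a convergent subsequence the limit $u$ is nonzero. By (\ref{g}) and
Fatou's lemma it is an edge solution, so $|c_+|=|c_-|\ne0$. For each fixed
large $\tau$, the amplitudes of $u_j$ at $s=2\tau$ converge to those of $u$. By
(\ref{tr}), they differ from the amplitudes at the centre by at most
$O(\tau^{-\mu}+\tau^{-1})+o(1)$. Letting $\tau\to\infty$, we obtain
\begin{equation}\label{refl}
c_-(0)/c_+(0)\to c_-/c_+ .
\end{equation}
By Lemma \ref{unique} the limit is the same for all subsequences, so
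(\ref{refl}) holds for the whole sequence.

By Lemma \ref{levels}, every pair $(U,g)$ is the limit of such a sequence.
Hence a nonzero edge solution always exists, and we can define the unimodular
function
\[
\Sigma(U,g)=(c_-/c_+)^2\quad(0\le g<\infty),\qquad\Sigma(U,\infty)=-1 .
\]

\subsection{Quantization rule}

Since $\hat u$ is real, so are $u_\pm(0)$. Therefore $(c_-(0)/c_+(0))^2$ is a
positive multiple of $e^{iA/\hbar}$. By (\ref{airy}) and (\ref{refl}),
\begin{equation}\label{mod}
e^{iA/\hbar}\to\Sigma(U,g)
\end{equation}
along every sequence in which $n\to\infty$ and the parameters tend to $(U,g)$.

It follows that $\Sigma$ is continuous on $\K\times[0,\infty]$. To see this,
let $(U_k,g_k)\to(U,g)$. For each $k$ choose a problem with $n\ge k$ whose
parameters are within $1/k$ of $(U_k,g_k)$, in a metric on this compact space,
and whose $e^{iA/\hbar}$ is within $1/k$ of $\Sigma(U_k,g_k)$. Then apply
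(\ref{mod}) to this diagonal sequence.

There is thus a unique continuous real function $\Theta$ such that
\begin{equation}\label{theta}
\Sigma(U,g)=-e^{2\pi i\Theta(U,g)},\qquad\Theta(U,\infty)=0 .
\end{equation}
It is determined by (\ref{edge}) alone, so it depends on $F$ only through
$\mu$.

It remains to identify the integer in the rule. For fixed $n$, with $\hbar$
given by Lemma \ref{levels}, the function
\[
\Delta_n(U,\beta)=\frac A{2\pi\hbar}-n-\frac12-\Theta(U,g)
\]
is continuous on the connected set $\K\times[0,\infty)$. By (\ref{mod}) and the
compactness of $\K\times[0,\infty]$, the supremum $\varepsilon_n$ of its
distance to the integers tends to zero. Once $\varepsilon_n<1/2$, the nearest
integer is constant on that set. For the undeformed oscillator
$\Delta_n(x^2,0)=0$, so this integer is zero. Restoring the energy, we have
proved the following.

\begin{theorem}\label{main}
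For every family $\K$ there are $n_0$ and a sequence $\varepsilon_n\to0$,
depending only on $\K$ and $F$, with the following property. For all
$n\ge n_0$, all $\hbar>0$, all $\beta\ge0$ and all wells with $U/E_n\in\K$,
\[
\left|\frac{A(E_n)}{2\pi\hbar}-n-\frac12
-\Theta\!\left(\frac U{E_n},\frac g{E_n}\right)\right|\le\varepsilon_n .
\]
The function $\Theta$, defined by (\ref{edge}), (\ref{asym}) and (\ref{theta}),
is continuous on $\K\times[0,\infty]$ and vanishes at $g=\infty$.
\end{theorem}

\subsection{Strong deformation and applicability}

At $g=0$ the edge problem is solved by Wiener--Hopf factorization, as in
\cite{Kw1}. The function
\[
M(x)=\frac{U(x)-1}{(x-x_-)(x-x_+)}
\]
is smooth, positive and comparable to $m(x)/\langle x\rangle^2$. For
${\rm Im}\,z<0$ put
\[
G(z)=\exp\left[\frac i{2\pi}\int
\left(\frac1{x-z}-\frac x{1+x^2}\right)\ln M(x)\,dx\right].
\]
Both $G$ and $1/G$ are holomorphic and polynomially bounded. They are smooth up
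to the real axis, where $|G|^2=M$. Define $u$ by
\[
\hat u(x)=\frac1{G(x)(x-x_--i0)(x-x_+-i0)} .
\]
By the Paley--Wiener theorem, $u$ is supported in $s\ge0$. The function
$(U-1)\hat u=\bar G$ extends to the upper half-plane, so $(U(D)-1)u$ is
supported in $s\le0$. At infinity $m|\hat u|^2=O(x^{-2})$, and the
neighbourhoods of the poles contribute a bounded band-limited function. Thus
$u$ is an edge solution.

The residues give $c_\pm\propto\pm|U'(x_\pm)|^{1/2}/G(x_\pm)$. Hence
$\Sigma(U,0)=e^{2i\alpha}$, where
\[
\alpha=\arg G(x_+)-\arg G(x_-)
=\frac{x_+-x_-}{2\pi}\,{\rm p.v.}\!\int\frac{\ln M(x)\,dx}{(x-x_-)(x-x_+)} .
\]
Write $x_\pm=\bar x\pm a$ and $x=\bar x+a\xi$. Map the range $|\xi|<1$ to
$|\xi|>1$ by $\xi\to1/\xi$, and use
\begin{equation}\label{pi}
\int_{|\xi|>1}\frac{\ln|\xi|}{\xi^2-1}\,d\xi=\frac{\pi^2}4 .
\end{equation}
We find $\alpha=\pi(\Lambda-\frac12)$, with
\begin{equation}\label{Lambda}
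\Lambda(U)=\frac1{\pi^2}\int_{|\xi|>1}
\ln\frac{U(\bar x+a\xi)-1}{1-U(\bar x+a/\xi)}\;\frac{d\xi}{\xi^2-1} .
\end{equation}
So $\Theta(U,0)-\Lambda(U)$ is an integer. It is continuous on $\K$, by
dominated convergence, and hence constant.

To find this constant, take $U=x^2$, fix $n$, and let $\beta\to\infty$ with
$E_n=1$. By Lemma \ref{levels}(b), $L$ is bounded and $g\to0$. Also $V\to0$ on
$|t|\le kL$ for each $k<1$. Min--max comparison with the Dirichlet problem for
$D^2$ gives $L\to\pi(n+1)/2$, so $A/\hbar\to2\pi(n+1)$. Theorem \ref{main} then
gives $|\Theta(x^2,0)-\frac12|\le\varepsilon_n$ for all large $n$. Since
$\Lambda(x^2)=1/2$ by (\ref{pi}), the constant is zero.

For a convex well, comparison with the tangent at $x_\pm$ shows that the ratio
under the logarithm in (\ref{Lambda}) is at least $|\xi|$. For $U=x^N$ the
ratio equals $|\xi|^N$. Using (\ref{pi}) once more, we obtain our second result.

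\begin{theorem}\label{strong}
For every well, $\Theta(U,0)=\Lambda(U)$. In particular
$\Theta(x^N,0)=N/4$ for even $N$, and $\Theta(U,0)\ge1/4$ for every convex well.
\end{theorem}

Unlike a Maslov index, $\Lambda$ is not topological. Raising the potential only
in the classically forbidden region leaves $A$ unchanged but increases
$\Lambda$.

For a polynomial well, $G$ is proportional to $\prod_j(z-z_j)$, where the $z_j$
are the complex turning points in the upper half-plane. Therefore
\[
\Lambda=\frac12+\frac1\pi\sum_j\vartheta_j ,
\]
where $\vartheta_j$ is the angle under which the segment $[x_-,x_+]$ is seen
from $z_j$.

We can now compare with (\ref{window}). Measuring $X$ in units of $a$ replaces
$(U(x),\hbar,g)$ by $(U(ax),\hbar/a,ga^\mu)$ and changes neither the spectrum
nor $A/\hbar$. So Theorem \ref{main} applies whenever the shapes $U(ax)/E$ stay
in a family, and the coupling is $ga^\mu/E$. For the algebra (\ref{kmm}), with
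$\lambda=2\pi\hbar/\sqrt E$,
\[
\frac{ga^2}E=\left(\frac{a\lambda}{2\pi\Delta X^2}\right)^2 .
\]
Thus $n\gg1$ and $\lambda\gg\Delta X^2/a$ together imply (\ref{old}), as
estimated in \cite{FVT}. If instead $\lambda\ll\Delta X^2/a$, then for every
convex well (\ref{old}) is asymptotically wrong by at least a quarter of a
level spacing. The rule (\ref{new}) needs only $n\gg1$.

\section{1D examples}

\subsection{Harmonic oscillator}

Take $H=P^2+X^2$ with the algebra (\ref{kmm}) and $\hbar=1$. With $a=\sqrt E$
the shape is $x^2$, and the coupling is $g=\beta^{-2}$ at every energy. The
edge solution is
\[
u=\sqrt s\,J_\nu(s)\sim{\rm const}\cdot
\cos\left(s-\frac{\pi\nu}2-\frac\pi4\right),\qquad\nu=\sqrt{g+1/4}.
\]
Since $\phi_\pm=\pm(s-\pi\sqrt g/2)+o(1)$, we get
\[
\Theta(x^2,g)=\sqrt{g+1/4}-\sqrt g .
\]
The action is $A=2\pi(\sqrt{1+\beta E}-1)/\beta$ \cite{FVT}. Without its
remainder, the rule (\ref{new}) reads
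\[
\sqrt{1+\beta E_n}=\beta\left(n+\tfrac12\right)+\sqrt{1+\beta^2/4}.
\]
Solving for the energy,
\[
E_n=(2n+1)\left(\frac\beta2+\sqrt{1+\frac{\beta^2}4}\right)+\beta n^2 .
\]
This is the exact spectrum of Kempf, Mangano and Mann \cite{KMM}, for all $n$
and $\beta$. The rule (\ref{old}) does not reproduce it \cite{FVT,Pedram}: its
error in $n$ is the constant $\Theta$, which does not decrease as $n$ grows.

\subsection{Anharmonic oscillator}\label{anh}

Let $U=\gamma^Nx^N+\dots$ be any polynomial well of degree $N$, and fix $\hbar$
and $\beta>0$. Take $E^{1/N}/\gamma$ as the unit of length. The shapes tend to
$x^N$ as $E\to\infty$, and together with this limit they form a family. The
coupling is $g\gamma^{-\mu}E^{\mu/N-1}$. Theorems \ref{main} and \ref{strong}
give
\begin{equation}\label{tri}
\lim_{n\to\infty}\left(\frac{A(E_n)}{2\pi\hbar}-n\right)=
\begin{cases}
1/2,& N<\mu,\\
1/2+\Theta(x^N,g\gamma^{-N}),& N=\mu,\\
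1/2+N/4,& N>\mu .
\end{cases}
\end{equation}

For the algebra (\ref{kmm}), every anharmonic polynomial well belongs to the
last case. Here
\[
\frac A{2\pi\hbar}
=\frac1{\pi\Delta X}\int_{U\le E}\arctan\sqrt{\beta(E-U)}\,dx .
\]
Replacing the arctangent by $\pi/2$ causes an error $O(E^{1/N-1/2})$. The
length of the interval is $2E^{1/N}/\gamma+O(E^{-1/N})$. Therefore
\begin{equation}\label{high}
E_n=\left[\gamma\Delta X\left(n+\frac12+\frac N4+o(1)\right)\right]^N,
\qquad N\ge4 .
\end{equation}
For the quartic oscillator, the old rule asymptotically mislabels the levels by
exactly one. For the sextic oscillator, the true levels lie asymptotically
midway between those that it predicts. Both statements hold for arbitrarily
small $\beta>0$, once $n$ is large enough.

\subsection{Critical deformation}

The middle case of (\ref{tri}) can be solved completely. Let $N=2l=\mu$, for
example $F(z)=(1+z^2)^{1/2+1/N}$. The edge equation is
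\[
(-1)^lu^{(N)}+gs^{-N}u=u .
\]
Its exponents at $s=0$ are $l-\frac12\pm\nu_j$, $j=1,\dots,l$, where
${\rm Re}\,\nu_j>0$ and
\[
\Pi(\tau)+g=\prod_{j=1}^l(\tau^2+\nu_j^2),\qquad
\Pi(\tau)=\prod_{k=1}^l\left(\tau^2+(k-\tfrac12)^2\right).
\]
Put $b_j^\pm=(l-\frac12\pm\nu_j)/N$ and $z=(s/N)^N$. A solution is the Meijer
function
\[
u=G^{l,0}_{0,N}(z)=\frac1{2\pi i}\int\prod_{j=1}^l
\frac{\Gamma(b_j^+-\omega)}{\Gamma(1-b_j^-+\omega)}\,z^\omega d\omega ,
\]
where the contour is a loop around the poles. Near $s=0$ it contains only the
exponents $l-\frac12+\nu_j$, so its energy there is finite.

To find its behaviour at infinity, write
\[
\frac1{\Gamma(1-b+\omega)}=\frac{\Gamma(b-\omega)\sin\pi(b-\omega)}\pi
\]
and expand the sines in exponentials. Then $u$ becomes a combination of the
functions $G^{N,0}_{0,N}(ze^{i\pi k})$, $k=-l,-l+2,\dots,l$. The $N$ parameters
$b_j^\pm$ sum to $(N-1)/2$. In this case Barnes's asymptotic formula
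\cite[Section 5.7]{Luke} reads
\[
G^{N,0}_{0,N}(z)\sim{\rm const}\cdot\exp(-Nz^{1/N}),\qquad|\arg z|\le l\pi .
\]
Only the terms $k=\mp l$ survive as $s\to\infty$. They are multiples of
$e^{\pm is}$, with coefficients $(\pm2\pi i)^{-l}\exp(\pm i\pi\sum_jb_j^-)$. So
$u$ is an edge solution, and
\[
u={\rm const}\cdot\left(e^{is}+i\,e^{2\pi i\sum_j\nu_j/N}e^{-is}\right)+o(1).
\]
The WKB phases are given by a beta integral:
\[
\phi_\pm=\pm\left(s-\frac{\pi g^{1/N}}{N\sin(\pi/N)}\right)+o(1).
\]
Comparison with (\ref{asym}) gives, up to an integer,
\begin{equation}\label{crit}
\Theta(x^N,g)=\frac2N\left(\sum_{j=1}^l\nu_j-\frac{g^{1/N}}{\sin(\pi/N)}\right)
=\frac2{\pi N}\int_0^\infty\ln\frac{\Pi(\tau)+g}{\tau^N+g}\,d\tau .
\end{equation}
The second form follows from
\[
\int_0^\infty\ln\left(1+\frac{\nu^2}{\tau^2}\right)d\tau=\pi\nu,\qquad
\int_0^\infty\ln\left(1+\frac g{\tau^N}\right)d\tau
=\frac{\pi g^{1/N}}{\sin(\pi/N)} .
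\]
The last expression in (\ref{crit}) is continuous in $g$ and decreases strictly
to zero as $g\to\infty$. By (\ref{theta}) the integer is therefore zero, and
(\ref{crit}) is exact.

At $g=0$ we have $\nu_j=j-\frac12$, and (\ref{crit}) gives $N/4$. This checks
Theorem \ref{strong} by an independent calculation. For $N=2$ it reduces to the
phase of the harmonic oscillator.

\section{Concluding remarks}

The failure of the Bohr--Sommerfeld rule at very large quantum numbers has a
definite cause. The orbit comes so close to the edge of the momentum interval
that the wave is reflected by the edge rather than at a smooth turning point.
Once the phase of this reflection is included, one rule holds for all large
quantum numbers and all strengths of the deformation. For polynomial wells it
gives the high-energy formulas (\ref{tri}) and (\ref{high}).

The result has limits. The remainder $\varepsilon_n$ is obtained by
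compactness, and we have no rate for it. For $0<g<\infty$ we know $\Theta$ in
closed form only in the case (\ref{crit}); in other cases it must be found from
the edge equation. The Hamiltonian is the one defined by the energy form, and
other self-adjoint realizations, where they exist, may give other phases.
Singular potentials, exponentially growing wells and three-dimensional problems
are not covered.

\begin{thebibliography}{99}
\bibitem{Gross} D.J. Gross and P.F. Mende, Nucl. Phys. B {\bf 303}, 407 (1988).
\bibitem{Maggiore} M. Maggiore, Phys. Lett. B {\bf 304}, 65 (1993).
\bibitem{KMM} A. Kempf, G. Mangano and R.B. Mann, Phys. Rev. D {\bf 52}, 1108
(1995).
\bibitem{FVT} T.V. Fityo, I.O. Vakarchuk and V.M. Tkachuk, \emph{WKB
approximation in deformed space with minimal length}, arXiv:quant-ph/0510018.
\bibitem{Tao} J. Tao, P. Wang and H. Yang, \emph{Homogeneous field and WKB
approximation in deformed quantum mechanics with minimal length},
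arXiv:1211.5650.
\bibitem{FVT2} T.V. Fityo, I.O. Vakarchuk and V.M. Tkachuk, \emph{WKB
approximation in deformed space with minimal length and minimal momentum},
arXiv:0709.1321.
\bibitem{Lv} \emph{WKB approximation for a deformed Schr\"odinger-like equation
and its applications to quasinormal modes of black holes and quantum
cosmology}, arXiv:1701.00395.
\bibitem{HR} B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e Phys. Th\'eor.
{\bf 41}, 291 (1984).
\bibitem{CdV} Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e {\bf 6}, 925 (2005).
\bibitem{VuNgoc} S. V\~u Ng\d{o}c, \emph{WKB for semiclassical operators: how
to fly over caustics (and more)}, arXiv:2603.25601.
\bibitem{FT} H. Friedrich and J. Trost, Phys. Rev. Lett. {\bf 76}, 4869 (1996).
\bibitem{Kw1} M. Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian
motions on the half-line}, Studia Math. {\bf 206}, 211 (2011).
\bibitem{Kw2} M. Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace
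operator in the interval}, arXiv:1012.1133.
\bibitem{KKM} K. Kaleta, M. Kwa\'snicki and J. Ma{\l}ecki, \emph{Asymptotic
estimate of eigenvalues of pseudo-differential operators in an interval},
J. Math. Anal. Appl. {\bf 439}, 896 (2016).
\bibitem{Zhang} C. Zhang, \emph{Eigenvalues and eigenfunctions of the
fractional Laplacian on the interval}, arXiv:2608.23457.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, \emph{Eigenvalues of Toeplitz
matrices in the bulk of the spectrum}, arXiv:1110.4089.
\bibitem{Sailer} K. Sailer, Z. P\'eli and S. Nagy, \emph{Some consequences of
GUP induced ultraviolet wavevector cutoff in one-dimensional quantum
mechanics}, arXiv:1301.6913.
\bibitem{Samar} M.I. Samar and V.M. Tkachuk, \emph{Exactly solvable problems in
the momentum space with a minimum uncertainty in position}, arXiv:1511.02617.
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (AMS, Providence,
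2012).
\bibitem{Weidmann} J. Weidmann, Bull. Amer. Math. Soc. {\bf 73}, 452 (1967).
\bibitem{Pedram} P. Pedram, \emph{New approach to nonperturbative quantum
mechanics with minimal length uncertainty}, arXiv:1112.2327.
\bibitem{Luke} Y.L. Luke, \emph{The Special Functions and Their
Approximations}, vol.~1 (Academic Press, New York, 1969).
\end{thebibliography}

\end{document}
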